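\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\title{The optimal uniform bound for the quaternionic Monge-Amp\`ere equation on closed hyperhermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\bpar}{\overline{\partial}}
\newcommand{\jpar}{\partial_J}

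\begin{document}
\maketitle

\textbf{Abstract:} We determine which conditions on the distribution of the right hand side $e^F$ give a $C^0$ estimate for the quaternionic Monge-Amp\`ere equation on all closed hyperhermitian manifolds of quaternionic dimension $n\geq 2$. Two conditions are together necessary and sufficient: a bound in the Lorentz space $L^{2,1/n}$, and uniform non-concentration, $\int_E e^F=o(|E|^{1/2})$. The second one cannot be dropped on Hopf manifolds, while it is superfluous in the setting of the Alesker-Verbitsky conjecture. In particular, Sroka's estimate in terms of $\int |F|^pe^{2F}$, proved for $p>2n$, holds exactly when $p>2n-1$, on every closed hyperhermitian manifold. The proof rests on a critical Sobolev inequality and uses no auxiliary equation. We also show that the estimate can fail on almost hyperhermitian manifolds, even for right hand sides bounded in $L^q$ with $2<q<5/2$.

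\section{Introduction}

Let $(M,I,J,K,g)$ be a closed, connected hyperhermitian manifold of quaternionic dimension $n$, and let $\Omega$ be the associated $(2,0)$ form. The quaternionic version of the Calabi conjecture, formulated for HKT metrics by Alesker and Verbitsky \cite{AV10}, leads to the equation
\begin{equation}\label{qma}
\begin{cases}(\Omega+\pa\jpar\phi)^n=e^F\Omega^n,\\ \Omega+\pa\jpar\phi>0,\\ \sup_M\phi=0.\end{cases}
\end{equation}
It has been solved on hyperK\"ahler manifolds \cite{DS23} and, for HKT metrics, on locally conformally hyperK\"ahler ones \cite{GV26}. Continuous solutions exist on locally flat HKT manifolds with trivial canonical bundle \cite{GTV26}. In this paper all solutions are smooth.

Our subject is the $C^0$ estimate for (\ref{qma}). For HKT metrics it was obtained, under various assumptions and finally in general, in \cite{AV10,AS13,AS17,Sr19}. The closest earlier result, and the strongest we know of, is Theorem 1.1 of Sroka \cite{Sr22}. It states that on any hyperhermitian manifold $-\inf_M\phi$ is bounded in terms of $\int_M|F|^pe^{2F}$, provided $p>2n$. Its proof compares $\phi$ with solutions of a complex Monge-Amp\`ere equation in dimension $2n$, by the method of Guo and Phong \cite{GP22}. In the complex setting that method was refined by Qiao \cite{Q24} to norms which, in dimension $2n$, read $L^1(\log L)^{2n}(\log\log L)^r$ with $r>2n$. For the complex equation the exponent $2n$ cannot be lowered. We will see that for the quaternionic equation it can.

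The flat case, where the threshold $L^q$, $q>2$, was found in \cite{Sr18}, suggests which quantity to look at. Let $dV$ be the Riemannian measure normalized to total mass one, and write $|E|$ for the measure of a set. For an integrable $f\geq0$ on $M$ or on $(0,1)$, with non-increasing rearrangement $f^*$, put
\begin{equation}\label{defs}
m_f(t)=\sup_{|E|\leq t}\int_Ef=\int_0^tf^*,\qquad \gamma_f(t)=\frac{m_f(t)}{\sqrt t},\qquad \|f\|_{2,1/n}=\Big(\int_0^1\gamma_f(t)^{1/n}\,\frac{dt}t\Big)^n.
\end{equation}
The last expression is a quasi-norm defining the Lorentz space $L^{2,1/n}$. Up to a constant, its $n$-th root is the oscillation of the radial solution with density $f^*(|x|^{4n})$ in the unit ball of $\hh^n$. One might expect this quasi-norm to control the solutions of (\ref{qma}) as well. This turns out to be false on general closed manifolds, and the correct statement contains a smallness condition.

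\begin{theorem}\label{mt}
There are constants $\gamma_0,C>0$, depending only on $(M,I,J,K,g)$, with the following property. If $\phi$ solves (\ref{qma}), $0<\delta\leq\frac12$ and $\gamma_{e^F}\leq\gamma_0$ on $(0,\delta]$, then
\begin{equation}\label{bound}
-\inf_M\phi\leq C\int_0^\delta\gamma_{e^F}(t)^{1/n}\,\frac{dt}t+\frac C\delta.
\end{equation}
In particular, for $p>2n-1$ the quantity $-\inf_M\phi$ is bounded in terms of $p$, the geometry and an upper bound for $\int_M|F|^pe^{2F}dV$. For $p=2n-1$ there is no such bound, on any closed hyperhermitian manifold.
\end{theorem}

Both ingredients of Theorem \ref{mt} are necessary. To say this precisely, let $\cF$ be any non-empty family of integrable functions $f\geq1$ on $(0,1)$. We say that $\cF$ \emph{controls} $M$ if, for each $N>0$, there is a common uniform bound for all solutions of (\ref{qma}) such that $m_{e^F}\leq Nm_f$ for some $f\in\cF$. Consider the conditions
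\begin{gather}
\sup_{f\in\cF}\|f\|_{2,1/n}<\infty,\label{lor}\\
\lim_{t\to0}\,\sup_{f\in\cF}\gamma_f(t)=0.\label{nc}
\end{gather}

\begin{theorem}\label{char}
For $n\geq2$, a family $\cF$ controls all closed, connected hyperhermitian manifolds of quaternionic dimension $n$ if and only if it satisfies (\ref{lor}) and (\ref{nc}). More precisely:
\begin{enumerate}
\item[(a)] If (\ref{lor}) and (\ref{nc}) hold, then $\cF$ controls every $M$.
\item[(b)] If $\cF$ controls at least one $M$, then (\ref{lor}) holds.
\item[(c)] If $n\geq2$ and $\cF$ controls the Hopf manifold $(\hh^n\setminus\{0\})/(q\sim2q)$ with the HKT form $\Omega=\pa\jpar\log|q|^2$, then (\ref{nc}) holds. In particular $\|e^F\|_{2,1/n}$ does not control the solutions there.
\item[(d)] Suppose, as in the conjecture of \cite{AV10}, that $\pa\Omega=0$ and that $e^h\Omega^n$ is holomorphic for some real function $h$. Then $-\inf_M\phi\leq C\|e^F\|_{2,1/n}$, so $\cF$ controls $M$ if and only if (\ref{lor}) holds.
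\end{enumerate}
\end{theorem}

For norms, as opposed to quasi-norms, the answer does not depend on the manifold.

\begin{corollary}\label{banach}
Let $M$ be any closed, connected hyperhermitian manifold with $n\geq2$, and let $X$ be a rearrangement invariant Banach function space on $(0,1)$. The solutions of (\ref{qma}) are bounded in terms of an upper bound for $\|(e^F)^*\|_X$ if and only if $X\subset L^{2,1/n}$.
\end{corollary}

The introduction of \cite{Sr22} also raises the possibility of treating (\ref{qma}) on almost hyperhermitian manifolds. There $(d\jpar\phi)^{2,0}$ need not be $J$-real, and we understand $\pa\jpar\phi$ as its $J$-real part. Neither Theorem \ref{mt} nor the estimate of \cite{Sr22} extends to this setting.

\begin{theorem}\label{almost}
For each $n\geq5$ there is a closed almost hyperhermitian manifold of quaternionic dimension $n$ on which, for every $1\leq q<5/2$, equation (\ref{qma}) has solutions with $\|e^F\|_{L^q}\leq1$ and $-\inf_M\phi$ arbitrarily large.
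\end{theorem}

We now explain the method. The main step is a Sobolev inequality with the critical exponent, Proposition \ref{sob}. In $\mathbb C^n$, sharp integrability was obtained in \cite{ACKPZ09} by induction on the dimension, using energies of slices. A curved hypercomplex manifold need not have quaternionic submanifolds to slice along. We replace the slices through a point $y$ by powers of the quaternionic Hessian of an approximate Green function with pole at $y$. Such powers are familiar from the Lelong-Jensen formula \cite[Chapter III]{De}, and the idea of deriving a Sobolev inequality from formulas of this kind goes back to Michael and Simon \cite{MS73}. The new element is a pair of inequalities, of Hardy and of Green type, which contain the same kernel. Integrating over $y$ links them into a chain with no logarithmic loss. Torsion is absorbed by exponential weights, as in \cite{Ch87,TW10,Sr19}, and the uniform bound follows by an iteration in the manner of De Giorgi and Ko\l odziej \cite{K98}.

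Section 2 contains the integration by parts formula and the approximate Green functions. The Sobolev inequality is proved in Section 3 and the uniform bounds in Section 4. Section 5 contains the examples.

\section{Preliminaries}

We follow the conventions of \cite{Sr22}. Endomorphisms act on vectors from the right, types of forms refer to $I$, and $\jpar=J^{-1}\circ\bpar\circ J$. We write
\[\Omega_\phi=\Omega+\pa\jpar\phi,\qquad [\eta]=\eta/\Omega^n\quad\text{for a $(2n,0)$ form $\eta$}.\]
We have $dV=\Omega^n\wedge\overline\Theta$, where $\Theta$ is a constant multiple of $\Omega^n$. Integrals over $M$ are taken with respect to $dV$ unless another measure is shown. The positive constants $c,C$ depend only on $(M,I,J,K,g)$ unless stated otherwise.

We recall some standard facts, cf. \cite{AV10,DS23}. The $J$-real $(2,0)$ forms correspond to the quadratic forms invariant under $I,J,K$. They are therefore ordered, and each has $n$ eigenvalues with respect to $\Omega$. The non-negative ones are the sums of \emph{elementary} forms $\xi\wedge J^{-1}\overline\xi$, with $\xi$ of type $(1,0)$. If $\alpha_1,\dots,\alpha_n\geq0$, then $[\alpha_1\wedge\dots\wedge\alpha_n]\geq0$, so such products are monotone in each factor. For a real function $v$ the form $\pa v\wedge\jpar v$ is elementary. Up to a positive constant, $\pa\jpar v$ corresponds to
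\begin{equation}\label{hess}
X\longmapsto\tfrac14\big(\nabla^2v(X,X)+\nabla^2v(XI,XI)+\nabla^2v(XJ,XJ)+\nabla^2v(XK,XK)\big),
\end{equation}
where $\nabla$ is the Obata connection, the torsion free connection preserving $I,J,K$. We also use the $L^1$ bound from \cite{AS13}, in the form given in \cite[Section 4]{Sr22}:
\begin{equation}\label{l1}
\int_M|\phi|\leq C\qquad\text{whenever }\Omega_\phi\geq0\text{ and }\sup_M\phi=0.
\end{equation}

The first lemma is a version, for mixed products, of the torsion estimates in \cite{TW10,Sr19}.

\begin{lemma}\label{ibp}
Let $T=\alpha_1\wedge\dots\wedge\alpha_{n-1}$, where $\alpha_i=c_i\Omega+\pa\jpar v_i\geq\Omega$, the $v_i$ are smooth and the $c_i$ are constants. For real functions $v,w$ put
\[S=[\Omega\wedge T],\qquad Lv=[\pa\jpar v\wedge T],\qquad\Gamma(w,v)=\operatorname{Re}\,[\pa w\wedge\jpar v\wedge T],\qquad\Gamma(v)=\Gamma(v,v).\]
Then $\Gamma$ is symmetric and $0\leq\Gamma(v)\leq C|dv|^2S$. There is a real vector field $B$ such that, for $w\in C^1$ and $v\in C^2$,
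\begin{equation}\label{parts}
\int_Mw\,Lv=-\int_M\Gamma(w,v)+\int_Mw\,Bv,\qquad|Bv|^2\leq\tau^2S\,\Gamma(v).
\end{equation}
The constant $\tau$ depends only on the geometry and on $\max|c_i|$.
\end{lemma}

\begin{proof}
The sesquilinear form $(\xi,\zeta)\mapsto[\xi\wedge J^{-1}\overline\zeta\wedge T]$ is non-negative on the diagonal, hence hermitian. Together with $\pa v\wedge\jpar v\leq C|dv|^2\Omega$, this gives the statements about $\Gamma$. Stokes' theorem applied to $w\,\jpar v\wedge T\wedge\overline\Theta$ gives the identity in (\ref{parts}) with
\[Bv=\operatorname{Re}\Big([\jpar v\wedge\vartheta\wedge T]+\sum_ic_i[\jpar v\wedge\pa\Omega\wedge T_i]\Big).\]
Here $\pa\overline\Theta=\vartheta\wedge\overline\Theta$, and $T_i$ is $T$ with the factor $\alpha_i$ omitted. The first term is at most $C\sqrt{S\,\Gamma(v)}$ in modulus, by the Cauchy-Schwarz inequality for the hermitian form above.

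For the other terms we show that every product $R$ of $n-2$ non-negative forms satisfies
\begin{equation}\label{cs}
\big|[\jpar v\wedge\pa\Omega\wedge R]\big|\leq C\,[\pa v\wedge\jpar v\wedge\Omega\wedge R]^{1/2}\,[\Omega^2\wedge R]^{1/2}.
\end{equation}
By the Cauchy-Schwarz inequality for sums, we may assume that $R$ is a non-zero product of elementary forms. The Gram-Schmidt process gives a coframe with $e_{2l}=J^{-1}\overline{e_{2l-1}}$ and $\Omega=\sum e_{2l-1}\wedge e_{2l}$, in which $R$ is a positive multiple of $e_5\wedge\dots\wedge e_{2n}$. We may take the multiple to be one. Write $\zeta=\jpar v=\sum\zeta_le_l$, so that $\pa v\wedge\jpar v=\zeta\wedge J^{-1}\overline\zeta$. The left side of (\ref{cs}) is at most $C(\sum_{l\leq4}|\zeta_l|^2)^{1/2}$. The brackets on the right equal $\sum_{l\leq4}|\zeta_l|^2/n!$ and $2/n!$. This proves (\ref{cs}). Taking $R=T_i$ and using $\Omega\leq\alpha_i$ finishes the proof.
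\end{proof}

Next we consider radial functions. Take normal coordinates $x\in\hh^n$ for $\nabla$ at a point $y$, in which $I,J,K,g$ are standard at $y$, and put $r=|x|$. The Christoffel symbols are $O(r)$. As $I,J,K$ are parallel, they differ from the standard structures by $O(r^2)$. Let $v$ be smooth and radial, with $v'(r)=rb(r)$. Its Euclidean Hessian has the eigenvalue $b+rb'$ in the direction of $x$ and the eigenvalue $b$ on $x^\perp$. Hence, up to an error $O\big(r^2(|b|+r|b'|)\big)$, the quadratic form (\ref{hess}) is the one with Euclidean eigenvalues
\begin{equation}\label{radial}
b\quad\text{on }(x\hh)^\perp,\qquad\qquad b+\tfrac14rb'\quad\text{on }x\hh.
\end{equation}
The radius of the coordinate ball and the error bound are uniform in $y$.

Fix a smooth function $Q$ on $M\times M$ which is positive off the diagonal and equals $|\exp_y^{-1}(x)|_g^2$ near it, where $\exp$ is the exponential map of $\nabla$. It is comparable to $\operatorname{dist}_g(x,y)^2$. For $0<\epsilon\leq1$ put
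\[\rho(x)=\rho_y(x)=Q(x,y)+\epsilon^2.\]
Then $\rho\leq C$, $|d\rho|\leq C\rho^{1/2}$ and $\rho_y(x)\leq C\rho_x(y)$.

\begin{lemma}\label{green}
Uniformly in $y$ and $\epsilon$ we have
\begin{equation}\label{logrho}
(c\rho^{-1}-C)\Omega\leq\pa\jpar\log\rho\leq C\rho^{-1}\Omega,\qquad\pa\jpar(-\rho^{-1/2})\geq(c\rho^{-3/2}-C)\Omega.
\end{equation}
Moreover, there are constants $A_1,A_2>0$ such that the form
\[\beta=\beta_y=\pa\jpar\big(-\rho^{-1}+A_1\log\rho\big)+A_2\Omega\]
satisfies $\Omega\leq\beta\leq C\rho^{-2}\Omega$ and, for all $\alpha\geq0$ and $1\leq k\leq n$,
\begin{equation}\label{beta}
[\beta^n]\geq c\,\epsilon^2\rho^{-2n-1},\qquad[\alpha^{n-k}\wedge\beta^{k-1}\wedge\Omega]\geq c\rho^{2-2k}[\alpha^{n-k}\wedge\Omega^k].
\end{equation}
\end{lemma}

\begin{proof}
Outside a fixed small ball around $y$, the function $\rho$ is bounded below and has bounded derivatives. All statements hold there once $A_2$ is large compared with $A_1$.

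In the ball we apply (\ref{radial}) to $-\rho^{-s}$ for $s=\frac12,1$, and to $\log\rho$, which we regard as the case $s=0$. The function $b$ is a positive multiple of $\rho^{-s-1}$, the error is $O(\rho^{-s})$, and
\[b+\tfrac14rb'=b\Big(1-\frac{s+1}2\,\frac{r^2}\rho\Big).\]
For $s\leq\frac12$ this is at least $b/4$, which gives (\ref{logrho}). For $s=1$ it equals $b\epsilon^2/\rho$. By (\ref{logrho}) we can choose $A_1$, and then $A_2$, so that $A_1\pa\jpar\log\rho+A_2\Omega$ dominates the sum of $\Omega$ and the error $O(\rho^{-1})$. Then $\Omega\leq\beta\leq C\rho^{-2}\Omega$. By the min-max principle, the smallest eigenvalue of $\beta$ is at least $c\epsilon^2\rho^{-3}$ and the other $n-1$ are at least $c\rho^{-2}$. This gives the first inequality in (\ref{beta}).

It also shows that at each point $\Omega=\Omega'+\Omega''$, where $\Omega''$ is elementary and $\beta\geq c\rho^{-2}\Omega'\geq0$. Since $\Omega''\wedge\Omega''=0$, we have $[\alpha^{n-k}\wedge\Omega^k]\leq k[\alpha^{n-k}\wedge(\Omega')^{k-1}\wedge\Omega]$. The second inequality follows.
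\end{proof}

\section{Critical Sobolev inequality for the quaternionic Monge-Amp\`ere operator}

We need weights which vanish on a half-line and grow exponentially. For $k\geq0$ let
\[w_k(s)=\sum_{i\geq k+2}\frac{s_+^i}{i!},\qquad s_+=\max(s,0).\]
Then $w_k\in C^{k+1}(\rr)$ and $0\leq w_k\leq w_k'$. For $k\geq1$ we have
\begin{equation}\label{weights}
w_k'=w_{k-1},\qquad w_k'\leq w_k'',\qquad(w_k')^2\leq2w_kw_k''.
\end{equation}
The last inequality follows from $(i+1)!\,(i-1)!\leq2(i!)^2$ and the Cauchy-Schwarz inequality.

Throughout this section $\phi$ is a smooth function with $\Omega_\phi\geq0$, $t$ is a real number, and
\[\alpha=\Omega+4n\Omega_\phi,\qquad u=a(t-\phi).\]
The constant $a\geq1$ is fixed by the following inequality of Cherrier type.

\begin{lemma}\label{cher}
There is $a\geq1$, depending only on the geometry, such that
\[\int_Mw_0(u)[\alpha^n]\leq2(4n)^n\int_Mw_0(u)[\Omega_\phi^n].\]
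\end{lemma}

\begin{proof}
Apply Lemma \ref{ibp} to $T=\alpha^{n-1}$ and take $a=1+\tau^2$. Since $w_0'\geq w_0$,
\[\int_Mw_0(u)L\phi\geq\int_Mw_0(u)\big(a\Gamma(\phi)-|B\phi|\big)\geq-\frac12\int_Mw_0(u)S.\]
As $L\phi=[\Omega_\phi\wedge T]-S$ and $4n\Omega_\phi\leq\alpha$, we get
\[\int_Mw_0(u)S\leq2\int_Mw_0(u)[\Omega_\phi\wedge T]\leq\frac1{2n}\int_Mw_0(u)[\alpha^n].\]
It remains to integrate the pointwise inequality $[\alpha^n]\leq(4n)^n[\Omega_\phi^n]+nS$ against $w_0(u)$.
\end{proof}

\begin{proposition}\label{sob}
With a constant independent of $\phi$ and $t$,
\begin{equation}\label{sobineq}
\Big(\int_Mw_n(u)^2\Big)^{1/2}\leq C\int_Mw_0(u)[\Omega_\phi^n].
\end{equation}
\end{proposition}

\begin{proof}
For $0\leq k\leq n$ define a measure and a function on $M$ by
\[d\mu_k=w_k(u)[\alpha^{n-k}\wedge\Omega^k]\,dV,\qquad U_k(y)=\int_Mw_k(u)[\alpha^{n-k}\wedge\beta_y^k].\]

\textbf{Claim.} For $1\leq k\leq n$, uniformly in $y$ and $\epsilon$,
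\begin{align}
\int_M\rho_y^{1-2k}\,d\mu_k&\leq C\,U_{k-1}(y),\label{hardy}\\
U_k(y)&\leq C\int_M\rho_y^{1-2k}\,d\mu_{k-1}.\label{jensen}
\end{align}

\begin{proof}[Proof of the Claim]
We use Lemma \ref{ibp} with $T=\alpha^{n-k}\wedge\beta^{k-1}$. The constants $c_i$ are $4n+1$ and $A_2$, so $\tau$ is under control. Write $W,W',W''$ for $w_k(u),w_k'(u),w_k''(u)$, and put $P=[\alpha\wedge T]$. Then
\[S\leq P,\qquad-Lu\leq aP,\qquad U:=U_{k-1}(y)=\int_MW'P\geq\int_MWS.\]
Set also
\[X=\int_M\rho^{-1}WS,\qquad Y=\int_M\rho^{-1}W'P.\]

We begin with an energy bound. By (\ref{parts}) and $W'\leq W''$,
\[\int_MW''\Gamma(u)=-\int_MW'Lu+\int_MW'Bu\leq CU+\frac12\int_MW''\Gamma(u).\]
Hence $\int_MW''\Gamma(u)\leq CU$. Next we use (\ref{logrho}), (\ref{parts}), the inequality $(W')^2\leq2WW''$ and the bound $\Gamma(\log\rho)\leq C\rho^{-1}S$. They give
\begin{align*}
cX&\leq\int_MW\,L\log\rho+CU=-\int_MW'\,\Gamma(u,\log\rho)+\int_MW\,B\log\rho+CU\\
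&\leq C\Big(\int_MW''\Gamma(u)\Big)^{1/2}X^{1/2}+C\Big(\int_MWS\Big)^{1/2}X^{1/2}+CU\leq CU^{1/2}X^{1/2}+CU.
\end{align*}
Therefore
\begin{equation}\label{xuy}
X\leq CU\leq CY.
\end{equation}
By (\ref{beta}) we have $X\geq c\int_M\rho^{1-2k}d\mu_k$, which proves (\ref{hardy}).

Now let $G=-\rho^{-s}$ with $s\in\{\frac12,1\}$. Applying (\ref{parts}) twice gives
\[\int_MW\,LG=\int_M\big(G\,LW-G\,BW\big)+\int_MW\,BG.\]
We have $LW=W'Lu+W''\Gamma(u)$ and $|BW|=W'|Bu|\leq W''\Gamma(u)+CW'S$. Since $G<0$, the terms containing $\Gamma(u)$ cancel, and
\[G\,LW-G\,BW\leq C\rho^{-s}W'P.\]
Also $|BG|\leq C|dG|S\leq C\rho^{-s-1/2}S$. Thus
\begin{equation}\label{twice}
\int_MW\,L(-\rho^{-s})\leq CY+C\int_M\rho^{-s-1/2}WS.
\end{equation}
For $s=\frac12$ the last integral is $X$. So (\ref{logrho}) and (\ref{xuy}) yield $\int_M\rho^{-3/2}WS\leq CY$. Inserting this into (\ref{twice}) with $s=1$ gives $\int_MW\,L(-\rho^{-1})\leq CY$. By the definition of $\beta$, (\ref{logrho}) and (\ref{xuy}),
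\[U_k(y)=\int_MW[\beta\wedge T]\leq\int_MW\,L(-\rho^{-1})+CX\leq CY.\]
Finally, $\beta\leq C\rho^{-2}\Omega$ gives $Y\leq C\int_M\rho^{1-2k}d\mu_{k-1}$. This proves (\ref{jensen}).
\end{proof}

Integrate (\ref{jensen}) against $\mu_k$, interchange $x$ and $y$ in the kernel, and apply (\ref{hardy}):
\[\int_MU_k\,d\mu_k\leq C\int_M\Big(\int_M\rho_x(y)^{1-2k}\,d\mu_k(y)\Big)d\mu_{k-1}(x)\leq C\int_MU_{k-1}\,d\mu_{k-1}.\]
The function $U_0$ is the constant $\mu_0(M)$. After $n$ steps we therefore have
\[\int_MU_n\,w_n(u)\leq C\mu_0(M)^2.\]
By (\ref{beta}), $U_n(y)\geq c\,\epsilon^{-4n}\int_{\{\operatorname{dist}(\cdot,y)<\epsilon\}}w_n(u)$. Letting $\epsilon\to0$ gives $\int_Mw_n(u)^2\leq C\mu_0(M)^2$. Lemma \ref{cher} now gives (\ref{sobineq}).
\end{proof}

\section{Optimal $C^0$ estimate on hyperhermitian manifolds}

Theorem \ref{mt} will follow from a statement in which only the masses of the sublevel sets appear. If $m\geq0$ is concave on $[0,1]$ and $\gamma(t)=m(t)/\sqrt t$, then $m(t)/t$ is non-increasing. Consequently
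\begin{equation}\label{doubling}
\gamma(t)\leq2\gamma(s)\qquad\text{for }t/4\leq s\leq t.
\end{equation}

\begin{proposition}\label{iter}
There are $\gamma_0,C>0$, depending only on the geometry, with the following property. Let $\phi$ be smooth, with $\Omega_\phi\geq0$ and $\sup_M\phi=0$. Let $m\geq0$ be a concave, non-decreasing function on $[0,1]$ such that
\[\int_{\{\phi<t\}}[\Omega_\phi^n]\leq m\big(|\{\phi<t\}|\big)\qquad\text{for all }t\in\rr.\]
If $0<\delta\leq\frac12$ and $\gamma(t):=m(t)/\sqrt t\leq\gamma_0$ on $(0,\delta]$, then
\[-\inf_M\phi\leq C\int_0^\delta\gamma(t)^{1/n}\,\frac{dt}t+\frac C\delta.\]
\end{proposition}

\begin{proof}
For $j\geq0$ put
\[v_j=4^{-j}\delta,\qquad h_j=\sup\{t:|\{\phi<t\}|\leq v_j\},\qquad d_j=a(h_j-h_{j+1})\geq0.\]
Then $|\{\phi<h_j\}|\leq v_j\leq|\{\phi\leq h_j\}|$. Since $\phi$ is continuous, $h_j\to\inf_M\phi$, and so
\[D:=\sum_jd_j=a\big(h_0-\inf_M\phi\big)<\infty.\]
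By (\ref{l1}) we have $-h_0\leq C/\delta$. It remains to estimate $D$.

Suppose that $j$ is an index with $d_i\leq\frac14$ for all $i>j$. Every large $j$ has this property. Put $d=\min(d_j,\frac14)$ and apply Proposition \ref{sob} with $t=h_{j+1}+d/a\leq h_j$. On $\{\phi\leq h_{j+1}\}$ we have $u\geq d$, so the left side of (\ref{sobineq}) is at least $c\,d^{n+2}\sqrt{v_j}$.

Up to a null set, $\{u>0\}$ is covered by the layers $\{h_{i+1}\leq\phi<h_i\}$ with $i\geq j$. The integral of $[\Omega_\phi^n]$ over the $i$-th layer is at most $m(v_i)=2^{j-i}\sqrt{v_j}\,\gamma(v_i)$. On this layer
\[u\leq d+d_{j+1}+\dots+d_i\leq\tfrac14(i-j+1).\]
Since $w_0(s)\leq s^2e^s$ for $s\geq0$, we obtain, with $\kappa=e^{1/4}/2<1$,
\begin{equation}\label{step}
d^{n+2}\leq C\sum_{l\geq0}\kappa^l\,(d+d_{j+1}+\dots+d_{j+l})^2\,\gamma(v_{j+l}).
\end{equation}
The right side is at most $C\gamma_0$. We fix $\gamma_0$ so small that this forces $d<\frac14$, that is, $d_j=d<\frac14$. By downward induction, (\ref{step}) holds with $d=d_j$ for every $j\geq0$.

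Raise (\ref{step}) to the power $\frac1{n+2}$, which is subadditive, sum over $j$, and apply H\"older's inequality in $j$. This gives
\[D\leq C\sum_{l\geq0}\kappa^{\frac l{n+2}}\big((l+1)D\big)^{\frac2{n+2}}\Big(\sum_i\gamma(v_i)^{1/n}\Big)^{\frac n{n+2}}.\]
As $D$ is finite, $D\leq C\sum_i\gamma(v_i)^{1/n}$. By (\ref{doubling}), this sum is at most $C\int_0^\delta\gamma^{1/n}\,dt/t$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{mt} and of Theorem \ref{char}(a)]
Estimate (\ref{bound}) is Proposition \ref{iter} with $m=m_{e^F}$. If $\cF$ satisfies (\ref{nc}) and $N$ is given, one $\delta$ serves all solutions with $m_{e^F}\leq Nm_f$, $f\in\cF$. Condition (\ref{lor}) then bounds the integral in (\ref{bound}). This proves (a).

Now let $p>2n-1$, $f=(e^F)^*$ and $\ell(t)=\log(e/t)$. Wherever $f(t)\geq(e/t)^{1/4}$ we have $\ell\leq4\log f$. Hence
\[Z:=\int_0^1f^2\ell^p\,dt\leq C_p\Big(1+\int_M|F|^pe^{2F}\Big).\]
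As $\ell$ decreases, $\ell(t)^{p/2}m_f(t)\leq\int_0^tf\ell^{p/2}$. The Cauchy-Schwarz inequality and Hardy's inequality in $L^2(0,1)$ give, respectively,
\[\gamma_f(t)^2\ell(t)^p\leq Z,\qquad\int_0^1\gamma_f^2\,\ell^p\,\frac{dt}t\leq4Z.\]
The first bound provides an admissible $\delta$. By the second one and H\"older's inequality,
\[\int_0^1\gamma_f^{1/n}\,\frac{dt}t\leq(4Z)^{\frac1{2n}}\Big(\int_0^1\ell^{-\frac p{2n-1}}\,\frac{dt}t\Big)^{1-\frac1{2n}}.\]
The last integral is finite because $p>2n-1$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{char}(d)]
Use the measure $dV'=\Omega^n\wedge\overline{e^h\Omega^n}$, which is comparable to $dV$. For $T=\Omega_\phi^j\wedge\Omega^{n-1-j}$ the form $T\wedge\overline{e^h\Omega^n}$ is $\pa$-closed. Thus, for smooth non-increasing $\chi$,
\[\int_M\chi(\phi)[\pa\jpar\phi\wedge T]\,dV'=-\int_M\chi'(\phi)[\pa\phi\wedge\jpar\phi\wedge T]\,dV'\geq0.\]
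Letting $\chi$ tend to the indicator function of $(-\infty,t)$, we see that $\int_{\{\phi<t\}}[\Omega_\phi^j\wedge\Omega^{n-j}]\,dV'$ is non-decreasing in $j$. In particular $\int_Me^F\geq c$. With $\Lambda=\|e^F\|_{2,1/n}$, inequality (\ref{doubling}) gives $c\leq\sup\gamma_{e^F}\leq C\Lambda$.

For $0<\eta\leq1$ we have $\Omega_{\eta\phi}=(1-\eta)\Omega+\eta\Omega_\phi$. Expanding its $n$-th power and using the monotonicity in $j$, we find that $\eta\phi$ satisfies the mass assumption of Proposition \ref{iter} with
\[m(t)=C\big(t+\eta\,m_{e^F}(t)\big),\qquad\gamma(t)=C\big(\sqrt t+\eta\,\gamma_{e^F}(t)\big).\]
Choose $\delta$ and $\eta\Lambda$ to be small constants depending only on the geometry. Then $\eta\leq1$, $\gamma\leq\gamma_0$ on $(0,\delta]$, and $\int_0^\delta\gamma^{1/n}dt/t\leq C$. We conclude that $-\eta\inf_M\phi\leq C$, that is, $-\inf_M\phi\leq C\Lambda$.
\end{proof}

\section{Necessity of the assumptions}

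Any smooth $\phi$ with $\Omega_\phi>0$ solves (\ref{qma}) for some $F$, after subtracting its maximum. So it suffices to construct such functions and to estimate $e^F=[\Omega_\phi^n]$. We first let the right hand side concentrate at a point.

\begin{lemma}\label{bubble}
For each $M$ and $N\geq1$ there is $C_N$ with the following property. For every $f\geq1$ on $(0,1)$ with $\int_0^1f\leq N$ there are solutions $(\phi_k,F_k)$ of (\ref{qma}) such that
\[m_{e^{F_k}}\leq C_Nm_f,\qquad\liminf_{k\to\infty}\big(-\inf_M\phi_k\big)\geq C_N^{-1}\|f\|_{2,1/n}^{1/n}-C_N.\]
The value $\|f\|_{2,1/n}=\infty$ is allowed.
\end{lemma}

\begin{proof}
We may assume that $f$ is non-increasing. It is then an almost everywhere limit of smooth non-increasing functions $f_k$, constant near $0$, with $1\leq f_k\leq f$. By Fatou's lemma it is enough to construct one solution for each $f_k$, and we drop the index.

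Put $m=m_f$ and $b(r)=\big(r^{-4n}m(r^{4n})\big)^{1/n}$. Then $b\geq1$, $b$ is constant near $0$, and differentiation gives
\[\lambda:=b+\tfrac14rb'=f(r^{4n})\,b^{1-n}\in(0,b].\]
In particular $r|b'|\leq4b$. In a normal coordinate ball of small radius $R$, with $AR^2\leq1$, let
\[v=-\int_r^Rs(1+As^2)b(s)\,ds.\]
The eigenvalues (\ref{radial}) for $v$ are $(1+Ar^2)b$ and $(1+Ar^2)\lambda+\frac12Ar^2b$. The error is at most $C_0r^2b$, with $C_0$ independent of $A$. Fix $A=2C_0$, and then fix $R$. Then $\pa\jpar v\geq0$, all its eigenvalues are at most $Cb$, and the smallest is at most $C(\lambda+r^2b)$.

Let $0\leq\chi\leq1$ be a cutoff function supported in $\{r<R\}$ and equal to one on $\{r\leq R/2\}$. On $\{R/2\leq r\leq R\}$ the $C^2$ norm of $v$ is bounded in terms of $N$. So, for a small $\eta=\eta(N)>0$, the function $\phi=\eta\chi v$ satisfies $\Omega_\phi>0$, and $e^F\leq C$ outside $\{r\leq R/2\}$. Inside this ball,
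\[e^F\leq Cb^{n-1}(1+\lambda+r^2b)=C\,G(r^{4n}),\qquad G(t)=\Big(\frac{m(t)}t\Big)^{1-\frac1n}+f(t)+t^{\frac1{2n}}\frac{m(t)}t.\]
Since $m$ increases and $m(t)\geq t$, we have $\int_0^tG\leq Cm(t)$. For $s\geq t$ we have $G(s)\leq3m(s)/s\leq3m(t)/t$. Splitting a set of measure $t$ along $\{r^{4n}=t\}$, we get $m_{e^F}(t)\leq Cm(t)$. Finally,
\[-\inf_M\phi\geq\eta\int_0^Rrb\,dr=\frac\eta{4n}\int_0^{R^{4n}}\gamma_f^{1/n}\,\frac{dt}t,\]
and the corresponding integral over $(R^{4n},1)$ is bounded in terms of $N$.
\end{proof}

We will use the Hardy-Littlewood-P\'olya principle, cf. \cite[Chapter 2]{BS88}. It says that $m_{f_1}\leq m_{f_2}$ implies $\int\Phi(f_1)\leq\int\Phi(f_2)$ for every convex increasing $\Phi$, and $\|f_1^*\|_X\leq\|f_2^*\|_X$ for every rearrangement invariant Banach function space $X$.

\begin{proof}[Proof of Theorem \ref{char}(b) and of the last statement of Theorem \ref{mt}]
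If $\sup_\cF\int_0^1f<\infty$, then (b) follows directly from Lemma \ref{bubble}. Otherwise, since $m_f(t)\geq t\int_0^1f$, every solution satisfies $m_{e^F}\leq m_f$ for some $f\in\cF$. Lemma \ref{bubble} applied to $t^{-1/2}$ shows that the set of all solutions is unbounded, so $\cF$ does not control $M$. This proves (b) and completes (d).

For $p=2n-1$, take a non-increasing $f\geq1$ equal to $t^{-1/2}(\ell\log\ell)^{-n}$ for small $t$, where $\ell=\log(e/t)$. Since $\gamma_f(t)\geq\sqrt t\,f(t)$, we have $\|f\|_{2,1/n}=\infty$. On the other hand, the convex function $\Phi(s)=s^2\log^{2n-1}(e+s)$ satisfies $\int_0^1\Phi(Cf)<\infty$ for every $C$, because $\int^\infty\ell^{-1}(\log\ell)^{-2n}d\ell<\infty$. The solutions from Lemma \ref{bubble} are therefore unbounded, while $\int_M|F_k|^{2n-1}e^{2F_k}$ stays bounded.
\end{proof}

On the Hopf manifold we let the right hand side concentrate along a quaternionic hypersurface, using the non-compactness of the automorphism group.

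\begin{proof}[Proof of Theorem \ref{char}(c)]
The form $\Omega=\pa\jpar\log|q|^2$ is invariant under dilations, and it is positive by (\ref{radial}), where now there is no error term. Write $q=(q_1,q')\in\hh\times\hh^{n-1}$. Let $\chi$ be smooth and convex, with $\chi(s)=\max(s,0)$ for $|s|\geq1$. Put
\[s=\log|q_1|^2-\log|q'|^2,\qquad\Psi=\log|q'|^2+\chi(s).\]
The function $\Psi$ extends smoothly to $\hh^n\setminus\{0\}$, and $\Psi-\log|q|^2$ is invariant under dilations. Moreover
\[\pa\jpar\Psi=\chi'\,\pa\jpar\log|q_1|^2+(1-\chi')\,\pa\jpar\log|q'|^2+\chi''\,\pa s\wedge\jpar s\geq0.\]
If $\Omega_0$ is the flat form, homogeneity gives $(\pa\jpar\Psi)^n\leq C|q|^{-2n}\Omega_0^n$ and $\Omega^n=c|q|^{-2n}\Omega_0^n$. Where $|q_1|\geq2|q'|$ we have $\Psi=\log|q_1|^2$, so $(\pa\jpar\Psi)^n=0$ there because $n\geq2$.

For $0<\epsilon<1$ the map $A_\epsilon(q)=(q_1,\epsilon q')$ preserves $I,J,K$. It satisfies $A_\epsilon^*\Omega_0^n=\epsilon^{2n-2}\Omega_0^n$ and $|A_\epsilon q|\geq\epsilon|q|$. Hence $\psi_\epsilon=\Psi\circ A_\epsilon-\log|q|^2$ is a smooth function on the Hopf manifold with $\Omega_{\psi_\epsilon}=A_\epsilon^*\pa\jpar\Psi\geq0$ and
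\[[\Omega_{\psi_\epsilon}^n]\leq C\epsilon^{-2}\mathbf 1_{E_\epsilon},\qquad E_\epsilon=\{|q_1|\leq2\epsilon|q'|\},\qquad|E_\epsilon|\leq C\epsilon^4.\]
It equals $0$ on $\{q'=0\}$ and $2\log\epsilon$ on $\{q_1=0\}$. Multiplying it by a number sufficiently close to $1$ from below, we obtain solutions with
\[-\inf_M\phi_\epsilon\geq\log(1/\epsilon),\qquad m_{e^{F_\epsilon}}(t)\leq t+C\min(\epsilon^{-2}t,\epsilon^2).\]

If (\ref{nc}) fails, there are $t_j\to0$ and $f_j\in\cF$ with $m_{f_j}(t_j)\geq c_1\sqrt{t_j}$, for some $c_1>0$. Take $\epsilon=t_j^{1/4}$. By concavity $m_{f_j}(t)\geq c_1\min(\epsilon^{-2}t,\epsilon^2)$, and also $m_{f_j}(t)\geq t$. So $m_{e^{F_\epsilon}}\leq Nm_{f_j}$ with $N$ independent of $j$, and $\cF$ does not control the Hopf manifold. The bound for $m_{e^{F_\epsilon}}$ also shows that $\|e^{F_\epsilon}\|_{2,1/n}\leq C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{banach}]
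By the Hardy-Littlewood-P\'olya principle, the bound in question holds exactly when $\cF=\{1+f:f\geq0,\ \|f\|_X\leq1\}$ controls $M$. If it does, then $X\subset L^{2,1/n}$ by Theorem \ref{char}(b).

Conversely, let $X\subset L^{2,1/n}$. For any sequence $f_j\in\cF$, the sum $f=\sum j^{-2}f_j$ lies in $X$, hence in $L^{2,1/n}$. If (\ref{lor}) failed, choosing $\|f_j\|_{2,1/n}\geq j^3$ would contradict this. If (\ref{nc}) failed, we could choose $\gamma_{f_j}(t_j)\geq c_1>0$ with $t_{j+1}\leq t_j/4$. Then (\ref{doubling}) would give $\|f\|_{2,1/n}^{1/n}\geq c\sum(c_1j^{-2})^{1/n}$, which is infinite since $n\geq2$. So Theorem \ref{char}(a) applies.
\end{proof}

Without integrability, the operator $\pa\jpar$ can contain first order terms which make a cone singularity degenerate. This is the source of our last example.

\begin{proof}[Proof of Theorem \ref{almost}]
\emph{The almost hypercomplex structure.} Let $\fh$ and $\fv$ be two copies of $\hh^2$, with $I,J,K$ acting as right multiplication by $\ii,\jj,\kk$. Let $\Omega_\fh$ be the standard form on $\fh$. Let $\sigma_1,\dots,\sigma_5$ be the $J$-real $(2,0)$ forms on $\fh$ given by the hyperhermitian matrices
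\[\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&z\\\overline z&0\end{pmatrix},\quad z=1,\ii,\jj,\kk.\]
For $p\in\rr^5$ the eigenvalues of $\sum p_a\sigma_a$ are $\pm|p|$.

Let $\fn\subset\fv$ be the real span of $(1,0)$, $(0,1)$ and $(\ii,\jj)$. Since $(\ii,\jj)\kk=(-\jj,\ii)$, we have $\fn+\fn\jj+\fn\kk=\fv$. Let $\xi_1,\dots,\xi_5$ be a rational basis of the annihilator of $\fn$. We can then choose rational vectors $\nu_b,\nu_b'\in\fn$ with
\begin{equation}\label{nu}
\xi_a(\nu_b'\kk-\nu_b\jj)=4\delta_{ab},\qquad1\leq a,b\leq5.
\end{equation}
The $\fn$-valued form $\omega=\sum_b(\nu_b\operatorname{Re}\sigma_b+\nu_b'\operatorname{Im}\sigma_b)$ on the torus $\fh/\zz^8$ has constant rational coefficients. It is therefore the curvature $d\theta_0$ of a connection $\theta_0$ on a principal bundle $\mathcal P\to\fh/\zz^8$, whose fibre is the quotient of $\fn$ by a lattice.

Let $M_0=\mathcal P\times\rr^5/\zz^5$, with coordinates $x_a$ on the second factor. Choose $e_a\in\fv$ with $\xi_a(e_b)=\delta_{ab}$ and put $\theta=\theta_0+\sum e_a\,dx_a$. Then $d\theta=\omega$ and $\xi_a(\theta)=dx_a$. The projection to $\fh/\zz^8$ and the form $\theta$ identify every tangent space of $M_0$ with $\fh\oplus\fv$. This defines $I,J,K$ on $M_0$. We have
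\[\jpar x_a=-\tfrac12\big(\xi_a(\theta\jj)-\sqrt{-1}\,\xi_a(\theta\kk)\big).\]
The $(2,0)$ parts of $\operatorname{Re}\sigma_b$ and $\operatorname{Im}\sigma_b$ are $\frac12\sigma_b$ and $-\frac{\sqrt{-1}}2\sigma_b$. By (\ref{nu}), the $J$-real part of $(d\jpar x_a)^{2,0}$ is $\sigma_a$. Thus, for $\psi=\psi(x)$,
\begin{equation}\label{split}
\pa\jpar\psi=\sum_a\psi_a\sigma_a+H(\psi),\qquad H(\psi)=\sum_{a,b}\psi_{ab}\,\pa x_a\wedge\jpar x_b.
\end{equation}
Here $H(\psi)$ is a form on $\fv$, and it is non-negative where $\psi$ is convex.

\emph{The metric.} Let $\chi\geq0$ be a smooth function on $\rr/\zz$, equal to $s^2$ near $0$, whose only other critical point is $\frac12$. Put $\psi_0=(\sum_a\chi(x_a))^{1/2}$, so that $\psi_0=|x|$ near $x=0$. Away from $0$ the function $\psi_0$ is smooth and has finitely many critical points. At each of them its Hessian is $\operatorname{diag}(\chi''(x_a))/(2\psi_0)$, and some $x_a$ equals $\frac12$. We take $\chi''(\frac12)$ so negative that $H(\psi_0)$ has negative trace at all these points.

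At such a point $H(\psi_0)$ is negative on some quaternionic line in $\fv$. Let $\pi$ be a constant elementary form on $\fv$ whose kernel is this line. For large $A$, the form $\Omega_\fv=A\pi-H(\psi_0)$ is positive definite near the point. By a partition of unity we patch these forms with a large multiple of the standard form. We obtain a smooth positive definite form $\Omega_\fv(x)$ on $\fv$ such that $\Omega_\fv+H(\psi_0)\geq0$ for $x\neq0$, and such that this sum has rank one on a small neighbourhood $\mathcal U$ of the critical points.

Let $\zeta\geq0$ be smooth, supported in $\mathcal U$ and positive at the critical points. The function $\mu=(|\nabla\psi_0|^2+\zeta)^{1/2}$ is smooth and positive, and it equals one near $x=0$. Put $\Omega=\mu\Omega_\fh+\Omega_\fv$. By (\ref{split}), for $x\neq0$ we have $\Omega_{\psi_0}\geq0$ and $\Omega_{\psi_0}^4=0$. Indeed, the block on $\fv$ is degenerate in $\mathcal U$, and the block on $\fh$, with eigenvalues $\mu\pm|\nabla\psi_0|$, is degenerate outside $\mathcal U$.

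\emph{The solutions.} Let $v$ be a smooth convex function on $\rr^5$ equal to $|x|$ for $|x|\geq1$. Then $|\nabla v|\leq1$. For small $\epsilon$, let $\psi_\epsilon$ be obtained from $\psi_0$ by replacing it with $\epsilon v(x/\epsilon)$ on $\{|x|<\epsilon\}$. By (\ref{split}), $\Omega_{\psi_\epsilon}\geq0$ and
\[[\Omega_{\psi_\epsilon}^4]\leq C\epsilon^{-2}\mathbf 1_{\{|x|<\epsilon\}}.\]
The $L^q$ norm of this function is $O(\epsilon^{5/q-2})$, which tends to zero for $q<5/2$. Multiplying $\psi_\epsilon$ by numbers close to $1$ from below, we get smooth functions $\psi$ on $M_0$ with $\Omega_\psi>0$ and $\|[\Omega_\psi^4]\|_{L^q}$ arbitrarily small.

Finally let $M$ be the product of $M_0$ and a flat torus of quaternionic dimension $n-4\geq1$. By Lemma \ref{bubble}, the torus carries a solution $(\phi',F')$ with arbitrarily large oscillation. For $\phi=\psi+\phi'$ we have $e^F=[\Omega_\psi^4]\,e^{F'}$. Choosing $\psi$ after $\phi'$, we achieve $\|e^F\|_{L^q}\leq1$, while the oscillation of $\phi$ is at least that of $\phi'$.
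\end{proof}

\begin{remark}
Three questions are not settled here. Beyond parts (c) and (d) of Theorem \ref{char}, we do not determine on which individual manifolds (\ref{nc}) is needed. The proof of Proposition \ref{sob} uses $\Omega_\phi\geq0$, so it does not cover the equations with larger admissible cones treated in \cite[Section 4]{Sr22}. Finally, we do not claim that the dimension or the exponent $5/2$ in Theorem \ref{almost} is optimal.
\end{remark}

\end{document}
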